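\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools,mathrsfs}
\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Omeps}{\Omega_\eps}
\newcommand{\Ystar}{Y^*}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,d}
\newcommand{\bb}{\overline b}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\hh}{h^{\rm hom}}
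\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}

\begin{document}
\title[Sharp rates for degenerate parabolic Robin problems]{Sharp error
estimates for degenerate parabolic equations with nonlinear Robin reactions
in perforated Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a parabolic equation in a periodically perforated Lipschitz
domain, with a storage coefficient that may vanish on part of each cell, a
degenerate diffusion matrix, and a nonlinear Robin reaction on the holes.
Douanla, Kenne Bogning and Tetsadjio proved that its solutions converge to the
solution of a semilinear heat equation. We show that the $L^2$ error is
$O(\eps)$, up to an explicit term that measures the oscillation of the data
and is itself $O(\eps)$ for $H^1$ data. The same rate holds uniformly in time
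for the energies and the storage-weighted states when the initial datum is in
$H^1_0$. In the setting of those authors, no nonzero solution converges faster
in $L^2$. Our hypotheses are weaker than theirs: the matrix need not be
diagonal or bounded, and the reaction need not be monotone. For uniformly
elliptic symmetric equations without holes and with zero boundary values, the
estimates remove the logarithmic factor from the known rates in Lipschitz
domains.

\vspace{1.5ex}
\noindent\textbf{2020 Mathematics Subject Classification.} 35B27, 35K20,
35K57, 35K65, 35J25.

\noindent\textbf{Key words and phrases.} Periodic homogenization, optimal
convergence rate, Lipschitz domain, vanishing storage, degenerate diffusion,
Robin reaction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A solute that diffuses through a fine porous structure and reacts on its walls
is described, at large scales, by an equation with constant coefficients and a
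volume reaction. Douanla, Kenne Bogning and Tetsadjio \cite{DKT} recently
justified this description for a doubly degenerate medium, in which part of
each cell stores no mass and the diffusivity has no positive lower bound. Their
proof uses compactness and gives no bound on the error. In this paper we
determine the order of that error, for a larger class of coefficients and with
no further assumption on the domain.

\subsection{The model}

Fix $N\geq2$ and $T>0$, and put $Y=(0,1)^N$. The geometry is that of
\cite{DKT}, except that the hole may be absent.

\noindent\textbf{(H$_1$).}\enspace
$\Om\subset\R^N$ is a bounded Lipschitz domain. The hole
$\mathcal O\Subset Y$ is a possibly empty open set with Lipschitz boundary
$S$, and $\Ystar=Y\setminus\overline{\mathcal O}$ is connected.

\medskip
For $k\in\Z^N$ write $Y_k=\eps(k+Y)$ and $Y_k^*=\eps(k+\Ystar)$. Let
$I_\eps=\{k:\overline{Y_k}\subset\Om\}$ and
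\[
 \mathcal O_\eps=\bigcup_{k\in I_\eps}\eps(k+\mathcal O),\qquad
 S_\eps=\partial\mathcal O_\eps,\qquad
 \Omeps=\Om\setminus\overline{\mathcal O_\eps},\qquad
 \Sigma_\eps=\Om\setminus\bigcup_{k\in I_\eps}Y_k .
\]
We put $Q=\Om\times(0,T)$ and $Q_\eps=\Omeps\times(0,T)$. For a $Y$-periodic
function $a$ we write $a^\eps(x)=a(x/\eps)$. With $\nu_\eps$ the outer normal
of $\Omeps$, the problem is
\begin{equation}
 \left\{\begin{aligned}
 \partial_t(b^\eps u_\eps)-\Div(A^\eps Du_\eps)&=f&&\text{in }Q_\eps,\\
 A^\eps Du_\eps\cdot\nu_\eps+\eps h(x/\eps,u_\eps)&=0
   &&\text{on }S_\eps\times(0,T),\\
 u_\eps&=0&&\text{on }\partial\Om\times(0,T),\\
 b^\eps u_\eps(0)&=b^\eps\uin&&\text{in }\Omeps.
 \end{aligned}\right.
 \label{eq:micro}
\end{equation}

There are three obstacles to a sharp estimate. The degeneracy of $A$ leaves us
without bounded correctors or a usable flux corrector. In a Lipschitz domain
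the homogenized solution need not have second derivatives in $L^2$, so the
usual duality argument loses a logarithm. Finally, $L^2$ data are critical for
the rate $\eps$, so estimates at fixed times lose another logarithm when they
are integrated in time.

\subsection{Related work}

\emph{Surface reactions and degenerate coefficients.}
Wall reactions of order $\eps$ were homogenized in \cite{HJ,CDT}. The closest
result to ours is \cite[Theorem~A]{DKT}. It assumes that $A$ is diagonal and
bounded, that $|A^{-1}|\in L^s(Y)$ for some $s\geq N$, and that $h$ is
Lipschitz and nondecreasing. It gives convergence, without a rate, of the
states, the energies and the corrected gradients. The companion paper
\cite{DKT2} treats a quasilinear Signorini problem for $s>N/2$, also by
compactness.

\emph{Rates with weights or holes.}
Error estimates for degenerate elliptic equations were obtained by Zhikov and
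Pastukhova \cite{ZP08} under higher integrability of the weight, and by
Cardone, Pastukhova and Perugia \cite{CPP} in the whole space by a spectral
method; see also the survey \cite{ZP16}. For nondegenerate coefficients in
perforated domains, see \cite{WXZ} and, with Robin conditions,
\cite{MS,KP,Bor}.

\emph{Rates in nonsmooth domains.}
For uniformly elliptic operators, the $L^2$ rate $\eps$ is known in $C^{1,1}$
domains \cite{Griso,Suslina}. In Lipschitz domains it is known for symmetric
coefficients when the limit belongs to $H^2$ \cite{KLS,Shen}. Without that
assumption, Kenig, Lin and Shen \cite{KLS} obtained
$\eps|\log\eps|^{1/2+\sigma}$, for every $\sigma>0$, for symmetric H\"older
coefficients. Xu \cite{Xu} treated measurable coefficients with a logarithmic
loss. The optimal rate in Lipschitz domains is described as an open problem in
\cite[Section~3]{Zhuge}.

\emph{Parabolic rates.}
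In $C^{1,1}$ domains, Meshkova and Suslina \cite{MeS} bounded the difference of
the semigroups by $C\eps(t+\eps^2)^{-1/2}$. Integrating this bound gives
$\eps|\log\eps|^{1/2}$, both in $L^2(Q)$ for $L^2$ initial data and at fixed
times for $L^2(Q)$ sources. Geng and Shen \cite{GS} proved the rate $\eps$ in
$L^2(Q)$, in $C^{1,1}$ cylinders, for limits in $L^2(0,T;H^2(\Om))$. Xu and
Zhou \cite{XZ} treated Lipschitz cylinders with a logarithmic loss.

Most works in the last two groups cover systems, and several allow nonzero
boundary data. We treat only scalar equations with zero Dirichlet data.

\subsection{Standing hypotheses}

The coefficients $A$, $b$ and $h(\cdot,r)$ are measurable and $Y$-periodic.
We denote by $|A|$ the operator norm and by $v_*$ the mean of $v$ over
$\Ystar$.

\noindent\textbf{(H$_2$).}\enspace
The matrix $A$ is symmetric and positive definite a.e., with
$|A|+|A^{-1}|\in L^1(Y)$. There is a constant $C_P$ such that
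\begin{align}
 \int_{\Ystar}(1+|A|)|v-v_*|^2\dd y+\int_S|v-v_*|^2\dd\sigma
 &\leq C_P\int_{\Ystar}ADv\cdot Dv\dd y
 &&\forall\,v\in W^{1,1}(\Ystar),\label{eq:P1}\\
 \int_Y(1+|A|)|v-v_*|^2\dd y&\leq C_P\int_YADv\cdot Dv\dd y
 &&\forall\,v\in W^{1,1}(Y).\label{eq:P2}
\end{align}

\noindent\textbf{(H$_3$).}\enspace
$b\in L^\infty(Y)$, $b\geq0$, and $\bb:=\int_{\Ystar}b\dd y>0$.

\noindent\textbf{(H$_4$).}\enspace
For a.e. $y\in S$, the function $h(y,\cdot)$ is $L_h$-Lipschitz on $\R$ and
vanishes at $0$. It need not be monotone.

\noindent\textbf{(H$_5$).}\enspace
$f\in L^2(Q)$ and $\uin\in L^2(\Om)$.

\begin{remark}\label{rem:examples}
Each of the following conditions implies \eqref{eq:P1}--\eqref{eq:P2}.

(i) $|A|\in L^p(Y)$ and $|A^{-1}|\in L^s(Y)$ with $1\leq s<\infty$ and
$1/p+1/s\leq2/N$, and $|A^{-1}|^N$ is integrable in $\Ystar$ near $S$. Indeed,
by H\"older's inequality the energy controls $Dv$ in $L^{2s/(s+1)}$. The
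Sobolev--Poincar\'e inequality then controls $v-v_*$ in $L^{2p/(p-1)}$. Near
$S$ the energy controls $Dv$ in $L^{2N/(N+1)}$, which gives the $L^2$ trace.

The hypothesis of \cite{DKT} is contained in the case $p=\infty$, $s\geq N$.
Away from the walls, $s\geq N/2$ now suffices. This exponent cannot be lowered
in the criterion: if $A=|y-y_0|^\alpha\,\mathrm{Id}$ near $y_0\in\Ystar$ with
$\alpha>2$, then bumps concentrating at $y_0$ violate \eqref{eq:P1}.

(ii) $c\dist(y,S)^\alpha\,\mathrm{Id}\leq A(y)\leq C\,\mathrm{Id}$ on $Y$, with
$0\leq\alpha<1$. In a Lipschitz chart with vertical distance $|r|$ to $S$, we
have
$(\int|\partial_rv|\dd r)^2\leq\int|r|^{-\alpha}\dd r
\int|r|^\alpha|\partial_rv|^2\dd r$.
This carries the ordinary Poincar\'e inequality from a box away from $S$ up to
the wall and across it. One then chains finitely many charts. The corresponding
example in \cite[Remark~1.1]{DKT} requires $\alpha<1/N$.
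\end{remark}

\subsection{Main results and new ingredients}

Let $\pi=(\pi^1,\dots,\pi^N)$ be the cell correctors and $\Ah$ the effective
matrix; see Section~\ref{sec:cell}. Put $\theta=|\Ystar|$ and
$\hh(r)=\int_Sh(y,r)\dd\sigma$. The limit problem is
\begin{equation}
 \bb\,\partial_tu_0-\Div(\Ah Du_0)+\hh(u_0)=\theta f\ \text{ in }Q,\qquad
 u_0=0\ \text{ on }\partial\Om\times(0,T),\qquad u_0(0)=\uin .
 \label{eq:hom}
\end{equation}
Write $\|v\|_b^2=\int_{\Omeps}b^\eps|v|^2\dd x$. Whenever this norm is
evaluated at a given time, we use the representative that is continuous in it
(Lemma~\ref{lem:linear}).

Let $\mathscr C$ be the periodic matrix with columns
$\chi_{\Ystar}A^{1/2}(e_j+D\pi^j)$, and let $K$ be the smoothing at scale
$\eps$ defined in Section~\ref{sec:band}. The error in the corrected gradient
is
\[
 \mathscr G_\eps=\chi_{\Omeps}(A^\eps)^{1/2}Du_\eps-\mathscr C^\eps DKu_0 .
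\]
The error in the stored energy and in the two dissipations is
\begin{multline*}
 \mathscr E_\eps(t)=
 \Bigl|\|u_\eps(t)\|_b^2-\bb\|u_0(t)\|_{L^2(\Om)}^2\Bigr|
 +\Bigl|\int_0^t\!\!\int_{\Omeps}A^\eps Du_\eps\cdot Du_\eps
       -\int_0^t\!\!\int_\Om\Ah Du_0\cdot Du_0\Bigr|\\
 +\Bigl|\eps\int_0^t\!\!\int_{S_\eps}h(x/\eps,u_\eps)u_\eps
       -\int_0^t\!\!\int_\Om\hh(u_0)u_0\Bigr|.
\end{multline*}
The data enter through $M_0=\|f\|_{L^2(Q)}+\|\uin\|_{L^2(\Om)}$ and
\[
 \Theta_\eps=\|(\chi_{\Omeps}-\theta)f\|_{L^2(0,T;H^{-1}(\Om))}
 +\|(\chi_{\Omeps}b^\eps-\bb)\uin\|_{H^{-1}(\Om)} .
\]
A term of this kind cannot be avoided; see Remark~\ref{rem:data}.

\begin{maintheorem}\label{thm:A}
Assume $(H_1)$--$(H_5)$. There are $\eps_0>0$ and $C$, independent of $f$ and
$\uin$, such that for $0<\eps\leq\eps_0$ problem \eqref{eq:micro} has a unique
weak solution, and the following statements hold.
\begin{enumerate}
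\item[(a)] For all data,
\begin{gather*}
 \|u_\eps-u_0\|_{L^2(Q_\eps)}
 +\eps^{1/2}\|u_\eps-u_0\|_{L^2(S_\eps\times(0,T))}
 +\sup_{0<t\leq T}t^{1/2}\|u_\eps(t)-u_0(t)\|_b
 \leq C(\eps M_0+\Theta_\eps),\\
 \|t^{1/2}\mathscr G_\eps\|_{L^2(Q)}\leq C(\eps^{1/2}M_0+\Theta_\eps).
\end{gather*}
\item[(b)] If $\uin\in H^1_0(\Om)$ and
$M_1=\|f\|_{L^2(Q)}+\|D\uin\|_{L^2(\Om)}$, then
\begin{gather*}
 \sup_{0\leq t\leq T}\|u_\eps(t)-u_0(t)\|_b\leq C(\eps M_1+\Theta_\eps),\qquad
 \sup_{0\leq t\leq T}\mathscr E_\eps(t)\leq CM_1(\eps M_1+\Theta_\eps),\\
 \|\mathscr G_\eps\|_{L^2(Q)}\leq C(\eps^{1/2}M_1+\Theta_\eps).
\end{gather*}
\item[(c)] For all data in $(H_5)$, the quantity $\Theta_\eps$ and the three
left-hand sides in \textup{(b)} tend to zero as $\eps\to0$. Moreover,
\[
 \Theta_\eps\leq C\eps\bigl(\|f\|_{L^2(0,T;H^1(\Om))}
 +\|\uin\|_{H^1(\Om)}\bigr)
\]
whenever the right-hand side is finite.
\item[(d)] For all data,
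\[
 \liminf_{\eps\to0}\eps^{-1}\|u_\eps-u_0\|_{L^2(Q_\eps)}
 \geq\Bigl(\int_Q\int_{\Ystar}|\pi(y)\cdot Du_0(x,t)|^2\dd y\dd x\dd t
 \Bigr)^{1/2}.
\]
The right-hand side is positive if $u_0\neq0$ and $\pi\neq0$. The condition
$\pi\neq0$ holds whenever $A$ is diagonal and $\mathcal O\neq\varnothing$.
\end{enumerate}
\end{maintheorem}

Parts (a) and (c) recover the convergences of \cite[Theorem~A]{DKT}, with one
explicit corrector in place of a diagonal sequence; for the extended states see
Remark~\ref{rem:extension}. In the setting of \cite{DKT}, with nonzero $H^1$
data, the $L^2$ error lies between two positive multiples of $\eps$ for small
$\eps$. We do not claim that the gradient rate $\eps^{1/2}$ is optimal.

If $\mathcal O=\varnothing$ and $b\equiv1$, then $\Theta_\eps=0$. In that case
(a) and (b) give the rate $\eps$ in any Lipschitz domain, with neither of the
logarithmic losses described above. The proof also yields the stationary
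estimate.

\begin{maintheorem}\label{thm:B}
Assume $(H_1)$--$(H_2)$ and let $f\in L^2(\Om)$. Let $w_\eps$ be the weak
solution of $-\Div(A^\eps Dw_\eps)=f$ in $\Omeps$, with zero flux on $S_\eps$
and zero trace on $\partial\Om$. Let $w_0\in H^1_0(\Om)$ solve
$-\Div(\Ah Dw_0)=\chi_{\Omeps}f$. Then, for $0<\eps\leq\eps_0$,
\[
 \|w_\eps-w_0\|_{L^2(\Omeps)}\leq C\eps\|f\|_{L^2(\Om)} .
\]
\end{maintheorem}

The proofs rest on four points.
\begin{enumerate}
\item We smooth by a Fourier cutoff, as Birman and Suslina do in the whole
space \cite{BS}. Periodic coefficients then average \emph{exactly}, even if
they are only integrable (Lemma~\ref{lem:band}). Together with a
coarse-graining map (Lemma~\ref{lem:coarse}), this replaces flux correctors,
extension operators and two-scale compactness.
\item The only regularity needed near $\partial\Om$ is Savar\'e's translation
estimate \cite{Savare}, which we reprove in Lemma~\ref{lem:savare}.
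\item The term of order $\eps$ in the energy of a two-scale expansion vanishes
by symmetry. This cancellation is classical in the whole space \cite{BP,BS}. We
apply it to the zero extension of the homogenized solution, and obtain a
consistency error that is \emph{quadratic} in a seminorm of size $\eps^{1/2}$
(Proposition~\ref{prop:consistency}). An Aubin--Nitsche type identity then
gives the rate $\eps$ in Lipschitz domains (Proposition~\ref{prop:resolvent}).
\item As in \cite{MeS}, we pass from resolvents to evolution equations. We keep
the dependence of the error on the homogenized solution and sum over its
spectral scales. This avoids the logarithm in time
(Theorem~\ref{thm:linear}).
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:tools} contains the function spaces and averaging estimates,
and Section~\ref{sec:micro} solves \eqref{eq:micro}. Section~\ref{sec:hom}
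introduces the effective operator and compares the two energy forms.
Section~\ref{sec:linear} proves the linear error estimates and
Theorem~\ref{thm:B}. Section~\ref{sec:nonlinear} proves Theorem~\ref{thm:A}.

\section{Functional framework and averaging tools}\label{sec:tools}

Throughout, $\eps\leq\eps_0\leq1$, and constants are independent of $\eps$ and
of the data. We omit $\eps$ from the names of most spaces and operators.
Functions on $\Om$ are extended by zero. The symbols $\|\cdot\|$ and
$(\cdot,\cdot)$ refer to $L^2(\R^N)$. Repeated coordinate indices are summed.

\subsection{Weighted spaces and the boundary layer}

Put $a_\eps(v,w)=\int_{\Omeps}A^\eps Dv\cdot Dw\dd x$. As in \cite{DKT}, we
complete $C^\infty(\overline{\Omeps})$ in the norm
$(\|v\|_{L^2(\Omeps)}^2+a_\eps(v,v))^{1/2}$. Since $|A^{-1}|\in L^1(Y)$, the
completion is a subspace of $W^{1,1}(\Omeps)$. Let $V$ consist of its elements
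with zero trace on $\partial\Om$, and set $\|v\|_V=a_\eps(v,v)^{1/2}$. By
Lemma~\ref{lem:coarse} below, this is an equivalent norm on $V$. We also use
\[
 H=L^2(\Omeps,b^\eps dx),\qquad X=L^2(\Omeps)\times L^2(S_\eps,\eps\,d\sigma),
\]
with inner products $(\cdot,\cdot)_b$ and $\langle\cdot,\cdot\rangle$. A Sobolev
function is regarded as an element of $X$ through its restriction and its
trace. The bounded operator $B:H\to X$, $Bg=(b^\eps g,0)$, satisfies
$\langle Bg,w\rangle=(g,w)_b$.

Let $\widetilde v$ be equal, on each $Y_k$, to the mean of $v$ over $Y_k$. The
ordinary Poincar\'e and trace inequalities give, for $v\in H^1(\R^N)$,
\begin{equation}
 \|v-\widetilde v\|+\|v-\widetilde v\|_X\leq C\eps\|Dv\|,\qquad
 \|v\|_X\leq C(\|v\|+\eps\|Dv\|).
 \label{eq:classical}
\end{equation}

Put $\delta(x)=\dist(x,\R^N\setminus\Om)$. The Lipschitz charts of
$\partial\Om$ provide $r_0,C_0>0$ and finitely many unit vectors $n_i$ such that
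\begin{equation}
 x\in\Om,\quad\delta(x)\leq r\leq r_0\quad\Longrightarrow\quad
 \dist(x+C_0rn_i,\Om)\geq r\ \text{ for some }i.
 \label{eq:cone}
\end{equation}
Integrating along these segments for $r\leq r_0$, and using Poincar\'e's
inequality for $r>r_0$, we get
\begin{equation}
 \int_{\{\delta<r\}}|v|^2\leq Cr^2\int_{\{\delta<Cr\}}|Dv|^2
 \qquad\forall\,v\in H^1_0(\Om),\ \forall\,r>0.
 \label{eq:layer}
\end{equation}

Fix $\eta\in C_c^\infty(\Om)$ with $0\leq\eta\leq1$ and $|D\eta|\leq C/\eps$,
such that $\eta=0$ on $\{\delta\leq2\sqrt N\eps\}$ and $\eta=1$ on
$\{\delta\geq4\sqrt N\eps\}$. Call $Y_k$ an \emph{outer cell} if its closure
meets $\{\delta\leq4\sqrt N\eps\}$. Let $E$ be the union of the closed outer
cells; it contains $\R^N\setminus\Om$. Then $\eta=1$ off $E$ and
$\delta\leq5\sqrt N\eps$ on $E$. Every cell meeting $\supp\eta$ has its index in
$I_\eps$. Hence, on $\supp\eta$, the set $\Omeps$ agrees up to a null set with
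$\R^N_\eps:=\bigcup_{k\in\Z^N}Y_k^*$.

\subsection{Band-limited functions}\label{sec:band}

Set $\nn{\varphi}^2=\eps^N\sum_k\sup_{Y_k}|\varphi|^2$, and let $\nn{\varphi}_E$
be the same expression with the sum restricted to outer cells. For periodic $a$,
\begin{equation}
 \int_{\R^N}|a^\eps||\varphi|^2\leq\|a\|_{L^1(Y)}\nn{\varphi}^2,\qquad
 \eps\int_{S_\eps}|a^\eps||\varphi|^2\leq\|a\|_{L^1(S)}\nn{\varphi}^2 .
 \label{eq:mult}
\end{equation}
The same bounds hold on $E$ with $\nn{\varphi}_E$.

Fix a real even Schwartz function $\kappa$ whose Fourier transform
$\widehat\kappa(\xi)=\int e^{-\mathrm ix\cdot\xi}\kappa\dd x$ takes values in
$[0,1]$, equals $1$ for $|\xi|\leq1$, and vanishes for $|\xi|\geq2$. Let $K$ be
convolution with $\eps^{-N}\kappa(\cdot/\eps)$. We call $\varphi\in L^2(\R^N)$
\emph{band-limited} if $\widehat\varphi=0$ for $|\xi|>2/\eps$. Finally, put
$\omega=(1+\delta/\eps)^{-4}$.

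\begin{lemma}\label{lem:band}
For $\varphi\in L^2(\R^N)$ we have $\nn{K\varphi}_E^2\leq C\int\omega|\varphi|^2$.
If $\varphi$ and $\psi$ are band-limited, then
$\nn{\varphi}+\eps\nn{D\varphi}\leq C\|\varphi\|$, and
\begin{equation}
 \int_{\R^N}a^\eps\varphi\psi\dd x=\Bigl(\int_Ya\dd y\Bigr)(\varphi,\psi)
 \qquad\text{for every periodic }a\in L^1(Y).
 \label{eq:exact}
\end{equation}
\end{lemma}

\begin{proof}
For a Schwartz function $\vartheta$, the Cauchy--Schwarz inequality gives
\[
 \eps^N\sup_{Y_k}\bigl|\eps^{-N}\vartheta(\cdot/\eps)*\varphi\bigr|^2
 \leq C\int(1+|x/\eps-k|)^{-N-5}|\varphi(x)|^2\dd x .
\]
If $Y_k$ is an outer cell, then $\delta(x)\leq|x-\eps k|+C\eps$, so
$(1+|x/\eps-k|)^{-4}\leq C\omega(x)$. Summing over outer cells with
$\vartheta=\kappa$ proves the first bound. A band-limited function is
reproduced by the kernel $\vartheta=2^N\kappa(2\,\cdot)$. Summing over all
cells, for this kernel and its derivatives, proves the second bound.

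The Fourier transform of $\varphi\psi$ vanishes for $|\xi|>4/\eps$, hence at
$2\pi l/\eps$ for every $l\in\Z^N\setminus\{0\}$. This proves \eqref{eq:exact}
for trigonometric polynomials $a$. By \eqref{eq:mult}, both sides are
continuous in $a\in L^1(Y)$.
\end{proof}

\subsection{Coarse-graining and detection}

For $w\in V$, let $w_k$ be its mean over $Y_k^*$, and put
\[
 \overline w=w_k\ \text{ on }Y_k,\qquad
 \Phi_w(x)=\sum_kw_k\,\kappa(x/\eps-k),\qquad \cP w=\eta\Phi_w .
\]
The sum is finite, so $\Phi_w$ is band-limited and $\cP w\in C_c^\infty(\Om)$.
The last inequality in the next lemma is a version of the detection inequality
\cite[Lemma~4.1]{DKT}, with $\eps$ in place of $\eps^\beta$.

\begin{lemma}\label{lem:coarse}
For every $w\in V$,
\begin{gather}
 \int_{\R^N\setminus\mathcal O_\eps}|A^\eps||w-\Phi_w|^2
 +\int_{E\setminus\mathcal O_\eps}|A^\eps||w|^2
 +\eps^2\|D\Phi_w\|^2+\nn{\Phi_w}_E^2\leq C\eps^2\|w\|_V^2,
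 \label{eq:Phi}\\
 \|D\cP w\|\leq C\|w\|_V,\qquad \|w-\cP w\|_X\leq C\eps\|w\|_V,\qquad
 \|w\|_X\leq C\|w\|_V,\label{eq:cP}\\
 \|w\|_X\leq C(\|w\|_b+\eps\|w\|_V).\label{eq:detect}
\end{gather}
\end{lemma}

\begin{proof}
The zero extension of $w$ is of class $W^{1,1}$ across $\partial\Om$. Rescale
\eqref{eq:P1} for $k\in I_\eps$ and \eqref{eq:P2} for $k\notin I_\eps$, and
sum over $k$. This gives
\begin{equation}
 \int_{\R^N\setminus\mathcal O_\eps}(1+|A^\eps|)|w-\overline w|^2
 +\eps\int_{S_\eps}|w-\overline w|^2\leq C\eps^2\|w\|_V^2 .
 \label{eq:osc}
\end{equation}
Next use the $W^{1,1}$ Poincar\'e inequality on the union of two adjacent
material cells, together with $|A^{-1}|\in L^1(Y)$. It bounds
$\eps^N|w_{k+e_j}-w_k|^2$ by $C\eps^2$ times the energy of $w$ in those cells.
The triangle inequality in $\ell^2(\Z^N)$ then yields
\begin{equation}
 \eps^N\sum_k|w_{k+l}-w_k|^2\leq C|l|^2\eps^2\|w\|_V^2\qquad\forall\,l\in\Z^N .
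 \label{eq:diff}
\end{equation}
Poisson summation gives $\sum_l\kappa(y-l)=1$. Thus, for $x=\eps(k+y)\in Y_k$,
\[
 \Phi_w(x)-w_k=\sum_l(w_{k+l}-w_k)\kappa(y-l),\qquad
 \eps D\Phi_w(x)=\sum_l(w_{k+l}-w_k)D\kappa(y-l).
\]
By \eqref{eq:diff} and the rapid decay of $\kappa$ and $D\kappa$,
\[
 \nn{\Phi_w-\overline w}+\eps\nn{D\Phi_w}\leq C\eps\|w\|_V .
\]
For each outer cell $Y_k$, \eqref{eq:cone} provides $l$ with $|l|\leq C$ and
$Y_{k+l}\cap\Om=\varnothing$, so that $w_{k+l}=0$. Hence \eqref{eq:diff} also
gives $\nn{\overline w}_E\leq C\eps\|w\|_V$.

These bounds, with \eqref{eq:osc} and \eqref{eq:mult}, prove \eqref{eq:Phi}.
They also prove the first two estimates in \eqref{eq:cP}, because $1-\eta$ and
$D\eta$ vanish off $E$. The third estimate follows from the first two,
\eqref{eq:classical}, and Poincar\'e's inequality for $\cP w$. Finally,
$\|w\|_X\leq C(\|\overline w\|+\eps\|w\|_V)$ by \eqref{eq:osc}, and
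\[
 \bb\|\overline w\|^2=\int_{\R^N_\eps}b^\eps|\overline w|^2
 \leq2\|w\|_b^2+C\eps^2\|w\|_V^2 .\qedhere
\]
\end{proof}

\section{The microscopic problem and solvability}\label{sec:micro}

Let $\mathcal A:V\to V'$ be the operator of the form $a_\eps$. Elements of $X$
act on $V$ through $\langle\cdot,\cdot\rangle$. We first consider
\begin{equation}
 (Bw)'+\mathcal Aw=F,\qquad (Bw)(0)=Bg,
 \label{eq:lin}
\end{equation}
in the class of functions $w\in L^2(0,T;V)$ with $Bw\in H^1(0,T;V')$.

\begin{lemma}\label{lem:linear}
Every $w$ in this class has a representative in $C([0,T];H)$, and
$\frac{d}{dt}\|w\|_b^2=2\langle(Bw)',w\rangle$. For $F\in L^2(0,T;V')$ and
$g\in H$, problem \eqref{eq:lin} has a unique solution. It satisfies
\begin{equation}
 \sup_t\|w(t)\|_b+\|w\|_{L^2(0,T;V)}\leq C(\|g\|_b+\|F\|_{L^2(0,T;V')}),
 \label{eq:energy}
\end{equation}
with $C$ independent of $T$.
\end{lemma}

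\begin{proof}
We use the splitting from \cite[Lemma~3.1]{DKT}. Let
$V_0=\{v\in V:\|v\|_b=0\}$, and let $V_1$ be its orthogonal complement for
$a_\eps$. Since $C_c^\infty(\Omeps)$ is dense in $H$, the spaces
$V_1\subset H\subset V_1'$ form a Hilbert triple. Write $w=w_0+w_1$
accordingly. The $V_0$ component of \eqref{eq:lin} is
$a_\eps(w_0(t),v)=\langle F(t),v\rangle$ for $v\in V_0$, which determines
$w_0$. The $V_1$ component is a standard coercive parabolic equation in this
triple. Existence, uniqueness, continuity and the energy identity are therefore
those of Lions' theorem \cite[Chapter~III]{Showalter}. The identity gives
\eqref{eq:energy}.
\end{proof}

A weak solution of \eqref{eq:micro} is a solution $w=u_\eps$ of \eqref{eq:lin}
with $g=\uin$ and with $F$ equal to
\begin{equation}
 F_\eps=\bigl(f,-h(\cdot/\eps,u_\eps)\bigr)\in L^2(0,T;X).
 \label{eq:Feps}
\end{equation}
This is the notion of solution used in \cite{DKT}.

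\begin{theorem}\label{thm:micro}
For $\eps\leq\eps_0$, problem \eqref{eq:micro} has a unique weak solution, and
\[
 \sup_t\|u_\eps(t)\|_b+\|u_\eps\|_{L^2(0,T;V)}+\|F_\eps\|_{L^2(0,T;X)}\leq CM_0.
\]
The difference of two solutions obeys the same bound, with $M_0$ computed from
the difference of the data.
\end{theorem}

\begin{proof}
For $\gamma>0$ let $\|w\|_\gamma^2=\int_0^Te^{-2\gamma t}\|w\|_X^2\dd t$. By
\eqref{eq:detect},
\[
 \|w\|_X^2\leq\alpha(\gamma\|w\|_b^2+\|w\|_V^2),\qquad
 \alpha=C(\gamma^{-1}+\eps^2).
\]
Testing \eqref{eq:lin} with $e^{-2\gamma t}w$ gives
$\|w\|_\gamma^2\leq\alpha(\frac12\|g\|_b^2+\|F\|_\gamma\|w\|_\gamma)$. Hence
\[
 \|w\|_\gamma\leq\alpha\|F\|_\gamma+\alpha^{1/2}\|g\|_b .
\]
Choose $\gamma$ and $\eps_0$ so that $\alpha L_h\leq1/2$. Consider the map that
sends $v\in L^2(0,T;X)$ to the solution of \eqref{eq:lin} with $g=\uin$ and
$F=(f,-h(\cdot/\eps,v))$. It is a contraction for $\|\cdot\|_\gamma$, and its
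fixed point is $u_\eps$. The last display bounds $u_\eps$, and differences of
solutions, in $L^2(0,T;X)$. The remaining bounds follow from $(H_4)$ and
\eqref{eq:energy}.
\end{proof}

\section{The cell problem and the homogenized operator}\label{sec:hom}

\subsection{The cell problem}\label{sec:cell}

Let $\mathcal V$ be the completion, in the norm
$(\int_{\Ystar}ADv\cdot Dv)^{1/2}$, of the smooth periodic functions with
$v_*=0$. By $(H_2)$, it embeds in $W^{1,1}(\Ystar)$ and in
$L^2(\Ystar,(1+|A|)dy)$, and its elements have traces in $L^2(S)$. The Riesz
theorem gives a unique $\pi^j\in\mathcal V$ with
\[
 \int_{\Ystar}A(e_j+D\pi^j)\cdot Dv\dd y=0\qquad\forall\,v\in\mathcal V .
\]
We extend $\pi^j$ by zero in $\mathcal O$, and then periodically. The flux
$q^j=\chi_{\Ystar}A(e_j+D\pi^j)=A^{1/2}\mathscr Ce_j$ belongs to $L^1(Y)^N$.
Periodizing test functions shows that $\Div q^j=0$ in $\mathscr D'(\R^N)$. The
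effective matrix is
\[
 \Ah_{ij}=\int_Yq^j_i\dd y=\int_Y\mathscr Ce_i\cdot\mathscr Ce_j\dd y .
\]
It is symmetric and positive definite. To see the latter, choose a tube in
$\Ystar$ parallel to $e_j$ and joining opposite faces of $Y$. By periodicity,
the mean of $\xi_j+D_j(\pi\cdot\xi)$ over the tube is $\xi_j$. Hence
\[
 |\xi|\leq C\int_{\Ystar}|\xi+D(\pi\cdot\xi)|\leq C(\Ah\xi\cdot\xi)^{1/2}.
\]

Put $a_0(u,v)=(\Ah Du,Dv)$, and let $L$ be the positive self-adjoint operator
in $L^2(\Om)$ associated with $a_0$ on $H^1_0(\Om)$. By the spectral theorem,
solutions of $\bb z'+Lz=\varphi$ satisfy
\begin{align}
 \sup_t\bigl(\|z\|^2+t\|Dz\|^2\bigr)
 +\int_0^T\bigl(\|Dz\|^2+t\|z'\|^2+t\|Lz\|^2\bigr)\dd t
 &\leq C\bigl(\|z(0)\|^2+\|\varphi\|_{L^2(Q)}^2\bigr),\label{eq:reg0}\\
 \sup_t\|Dz\|^2+\int_0^T\bigl(\|z'\|^2+\|Lz\|^2\bigr)\dd t
 &\leq C\bigl(\|Dz(0)\|^2+\|\varphi\|_{L^2(Q)}^2\bigr),\label{eq:reg1}
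\end{align}
where \eqref{eq:reg1} requires $z(0)\in H^1_0(\Om)$. Since $\hh$ is Lipschitz
and vanishes at $0$, problem \eqref{eq:hom} has a unique solution. It depends
Lipschitz continuously on the data in
$C([0,T];L^2(\Om))\cap L^2(0,T;H^1_0(\Om))$. It satisfies \eqref{eq:reg0} with
bound $CM_0^2$ and, if $\uin\in H^1_0(\Om)$, it satisfies \eqref{eq:reg1} with
bound $CM_1^2$.

\subsection{Regularity in a Lipschitz domain}

For $u\in H^1_0(\Om)$, extended by zero, define the seminorm
\[
 [u]^2=\int_{\R^N}\min\{1,\eps^2|\xi|^2\}|\widehat{Du}|^2\dd\xi
 +\int_\Om\omega\bigl(|Du|^2+\eps^{-2}|u|^2\bigr)\dd x .
\]
Plancherel's theorem and Lemma~\ref{lem:band} give
\begin{equation}
 \eps^{-1}\|Ku-u\|+\|DKu-Du\|+\eps\nn{D^2Ku}
 +\eps^{-1}\nn{Ku}_E+\nn{DKu}_E+\|Du\|_{L^2(E)}\leq C[u].
 \label{eq:semi}
\end{equation}

\begin{lemma}\label{lem:savare}
We have $[u]\leq C\|Du\|$ for $u\in H^1_0(\Om)$. If $u$ belongs to the domain
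of $L$, then
\begin{equation}
 [u]^2\leq C\eps\|Du\|\|Lu\| .
 \label{eq:half}
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\geq0$ we have
\begin{equation}
 \int\omega\phi=4\int_0^\infty(1+s)^{-5}\int_{\{\delta<\eps s\}}\phi\dd x\dd s .
 \label{eq:cake}
\end{equation}
With \eqref{eq:layer}, this proves the first claim.

For the second claim we follow Savar\'e \cite{Savare} and show that
\begin{equation}
 \|Du(\cdot-\zeta)-Du\|^2\leq C|\zeta|\|Du\|\|Lu\|\qquad\forall\,\zeta\in\R^N .
 \label{eq:transl}
\end{equation}
Choose a finite smooth partition of unity $(\phi_i)$ on $\overline\Om$ and open
truncated cones $\Gamma_i$, with vertex at the origin, such that
$(\overline\Om\cap\supp\phi_i)+\Gamma_i\subset\Om$. The function $u_i=\phi_iu$
satisfies $\|Du_i\|\leq C\|Du\|$ and $\|Lu_i\|\leq C\|Lu\|$. For
$\zeta\in\Gamma_i$, its translate $v=u_i(\cdot-\zeta)$ belongs to $H^1_0(\Om)$,
and $a_0(v,v)=a_0(u_i,u_i)$. Therefore
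\[
 a_0(u_i-v,u_i-v)=2a_0(u_i,u_i-v)=2(Lu_i,u_i-v)\leq2|\zeta|\|Lu_i\|\|Du_i\| .
\]
Every small vector $\zeta$ is a difference of two vectors of $\Gamma_i$ of
length at most $C|\zeta|$. Summing over $i$ proves \eqref{eq:transl} for small
$\zeta$. For the other $\zeta$ it follows from $\|Du\|\leq C\|Lu\|$.

The function $\min\{1,\eps^2|\xi|^2\}$ is bounded by a constant times the mean
of $|e^{\mathrm i\zeta\cdot\xi}-1|^2$ over $|\zeta|\leq\eps$. So
\eqref{eq:transl} bounds the first term of $[u]^2$ as required. Since $Du=0$
outside $\Om$, \eqref{eq:cone} and \eqref{eq:transl} give
\[
 \int_{\{\delta<r\}}|Du|^2\leq\sum_i\|Du(\cdot+C_0rn_i)-Du\|^2
 \leq Cr\|Du\|\|Lu\|
\]
for $r\leq r_0$. The resulting bound is immediate for $r>r_0$. By
\eqref{eq:layer}, also $\int_{\{\delta<r\}}|u|^2\leq Cr^3\|Du\|\|Lu\|$.
Inserting these two bounds in \eqref{eq:cake} completes the proof.
\end{proof}

\subsection{Consistency of the two-scale expansion}

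For $u\in L^2(\Om)$ define
\[
 \cT u=Ku+\eps\pi^\eps\cdot DKu\ \text{ on }\R^N_\eps,\qquad
 \cR u=\eta\,\cT u\ \text{ on }\Omeps .
\]
Approximating $\pi^j$ in $\mathcal V$ by smooth periodic functions shows that
$\cR u\in V$. By Lemma~\ref{lem:band} and \eqref{eq:mult},
$\|\cR u\|_X\leq C\|u\|$. We write $\cR^*:X\to L^2(\Om)$ for the adjoint.

\begin{proposition}\label{prop:consistency}
For $u,v\in H^1_0(\Om)$, $z\in L^2(\Om)$ and $w\in V$,
\begin{gather}
 \|\cR u-u\|_X\leq C\eps\|Du\|,\qquad \|w-\cR\cP w\|_X\leq C\eps\|w\|_V,
 \label{eq:R1}\\
 \|\chi_{\Omeps}(A^\eps)^{1/2}D\cR u-\mathscr C^\eps DKu\|\leq C[u],\qquad
 \|\cR u\|_V\leq C\|Du\|,\label{eq:R2}\\
 |(\cR z,\cR v)_b-\bb(z,v)|\leq C\eps\|z\|\|Dv\|,\label{eq:R3}\\
 |a_\eps(\cR u,w)-a_0(u,\cP w)|\leq C[u]\|w\|_V,\label{eq:R4}\\
 |a_\eps(\cR u,\cR v)-a_0(u,v)|\leq C[u][v].\label{eq:R5}
\end{gather}
\end{proposition}

\begin{proof}
Put $\varphi=Ku$ and $\psi=Kv$. On $\R^N_\eps$ we have
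\begin{equation}
 (A^\eps)^{1/2}D\cT u=\mathscr C^\eps D\varphi
 +\eps(\pi^jA^{1/2})^\eps DD_j\varphi .
 \label{eq:DT}
\end{equation}
Both periodic factors belong to $L^2(Y)$. By \eqref{eq:mult} and
\eqref{eq:semi}, the last term has $L^2$ norm at most $C[u]$, and
\begin{equation}
 \int_{E\cap\R^N_\eps}\Bigl(A^\eps D\cT u\cdot D\cT u
 +\eps^{-2}(1+|A^\eps|)|\cT u|^2\Bigr)\leq C[u]^2 .
 \label{eq:outer}
\end{equation}
Since $1-\eta$ and $D\eta$ vanish off $E$, these facts give the first bound in
\eqref{eq:R2}. The second follows from
$\|\mathscr C^\eps D\varphi\|+[u]\leq C\|Du\|$.

For \eqref{eq:R1}, write
\[
 \cR u-u=\eps\eta\,\pi^\eps\cdot D\varphi-(1-\eta)\varphi+(\varphi-u).
\]
The first two terms are bounded by \eqref{eq:mult}, Lemma~\ref{lem:band} and
\eqref{eq:semi}. The third is bounded by \eqref{eq:classical} and
\eqref{eq:semi}. Applying the result to $u=\cP w$ and using \eqref{eq:cP} gives
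the second bound in \eqref{eq:R1}.

\emph{Proof of \eqref{eq:R3}.}
We have $(\cR z,\cR v)_b=\int_{\R^N_\eps}b^\eps\,\cT z\;\eta^2\cT v$. In
$L^2(\R^N_\eps)$, the norm of $\cT z$ is at most $C\|z\|$, and that of
$\eta^2\cT v-\psi$ is at most $C\eps\|Dv\|$. We may therefore replace
$\eta^2\cT v$ by $\psi$. By \eqref{eq:exact} and integration by parts,
\[
 \int_{\R^N_\eps}b^\eps\,\cT z\;\psi
 =\bb(z,K^2v)-\eps\Bigl(\int_{\Ystar}b\pi^j\Bigr)(Kz,D_j\psi).
\]
Since $\|K^2v-v\|\leq C\eps\|Dv\|$, estimate \eqref{eq:R3} follows.

\emph{Proof of \eqref{eq:R4}.}
Write $\simeq$ for equality up to an error bounded by $C[u]\|w\|_V$. Moving
$\eta$ from $\cT u$ to $w$ produces the integral of
\[
 \cT u\,A^\eps D\eta\cdot Dw-w\,A^\eps D\eta\cdot D\cT u .
\]
This is $\simeq0$ by \eqref{eq:outer} and \eqref{eq:Phi}. Also,
$\|\eta w\|_V\leq C\|w\|_V$ by \eqref{eq:Phi}. Hence \eqref{eq:DT} gives
\[
 a_\eps(\cR u,w)\simeq\int_{\R^N}D_j\varphi\,(q^j)^\eps\cdot D(\eta w)
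 =-\int_{\R^N}(q^j_i)^\eps D_{ij}\varphi\;\eta w .
\]
For smooth $w$, the equality is $\Div(q^j)^\eps=0$ tested with
$\eta wD_j\varphi$. It extends to $w\in V$ by density. Indeed,
$|q^j|\leq|A|^{1/2}|\mathscr C|$, and \eqref{eq:P1} shows that smooth
approximants also converge in $L^2(|A^\eps|dx)$ on the cells meeting
$\supp\eta$.

By \eqref{eq:Phi}, the function $|A^\eps|^{1/2}(\eta w-\Phi_w)$ has norm at
most $C\eps\|w\|_V$ in $L^2(\R^N_\eps)$. Moreover,
$\eps\|\,|\mathscr C^\eps|\,D^2\varphi\|\leq C[u]$. We may thus replace
$\eta w$ by $\Phi_w$, and \eqref{eq:exact} gives
\[
 a_\eps(\cR u,w)\simeq-\Ah_{ij}(D_{ij}\varphi,\Phi_w)=a_0(\varphi,\Phi_w).
\]
Finally,
\[
 a_0(\varphi,\Phi_w)-a_0(u,\cP w)
 =a_0(\varphi-u,\Phi_w)+a_0(u,(1-\eta)\Phi_w)\simeq0
\]
by \eqref{eq:semi} and \eqref{eq:Phi}, since the last integral is over $E$.

\emph{Proof of \eqref{eq:R5}.}
The integrands of $a_\eps(\cR u,\cR v)$ and of
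$J=\int_{\R^N_\eps}A^\eps D\cT u\cdot D\cT v$ agree off $E$. On $E$,
estimate \eqref{eq:outer} applies to both factors. Therefore
\[
 |a_\eps(\cR u,\cR v)-J|\leq C[u][v].
\]
Insert \eqref{eq:DT} in $J$. All periodic coefficients that occur are
integrable, so \eqref{eq:exact} gives
\[
 J=a_0(\varphi,\psi)
 +\eps\Bigl(\int_Y\pi^jq^k_i\Bigr)
   \bigl\{(D_{ij}\varphi,D_k\psi)+(D_k\varphi,D_{ij}\psi)\bigr\}
 +\eps^2\Bigl(\int_Y\pi^j\pi^lA_{ik}\Bigr)(D_{ij}\varphi,D_{kl}\psi).
\]
The two cross terms have the same coefficient because $A$ is symmetric. Three
integrations by parts in $\R^N$ show that the expression in braces is zero. The
last term is bounded by $C[u][v]$, by \eqref{eq:semi}. Finally,
$a_0(u,v)-a_0(\varphi,\psi)$ has the Fourier multiplier
$1-\widehat\kappa(\eps\xi)^2$, which is bounded and vanishes for
$|\xi|\leq1/\eps$. This difference is therefore also bounded by $C[u][v]$.
\end{proof}

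\section{Error estimates for the linear problem}\label{sec:linear}

\subsection{The resolvent}

We complexify all spaces. The forms and pairings are extended
\emph{bilinearly}, so they remain symmetric, and the preceding estimates remain
valid.

\begin{lemma}\label{lem:defect}
Let $F\in X$, $\varphi\in L^2(\Om)$ and $z\in H^1_0(\Om)$ satisfy
$\bb\varphi+Lz=\cR^*F$. Then, for all $v\in V$,
\[
 |\langle F,v\rangle-(\cR\varphi,v)_b-a_\eps(\cR z,v)|
 \leq C\bigl(\eps\|F\|_X+\eps\|\varphi\|+[z]\bigr)\|v\|_V .
\]
\end{lemma}

\begin{proof}
Subtract the identity
$\langle F,\cR\cP v\rangle-\bb(\varphi,\cP v)-a_0(z,\cP v)=0$. What remains is
\[
 \langle F-B\cR\varphi,v-\cR\cP v\rangle
 +\{\bb(\varphi,\cP v)-(\cR\varphi,\cR\cP v)_b\}
 +\{a_0(z,\cP v)-a_\eps(\cR z,v)\}.
\]
Apply \eqref{eq:R1}, \eqref{eq:R3}, \eqref{eq:R4} and \eqref{eq:cP}.
\end{proof}

For $\operatorname{Re}\lambda\geq0$ and $F\in X$, put
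\[
 w_F=(\lambda B+\mathcal A)^{-1}F,\qquad z_F=(\lambda\bb+L)^{-1}\cR^*F,\qquad
 d_F=w_F-\cR z_F .
\]

\begin{proposition}\label{prop:resolvent}
Uniformly for $\operatorname{Re}\lambda\geq0$,
\begin{equation}
 \|d_F\|_X\leq C\bigl(\eps\|F\|_X+[z_F]\bigr)
 \bigl(\eps+\eps^{1/2}(1+|\lambda|)^{-1/4}\bigr)+C\eps\|Dz_F\| .
 \label{eq:resolvent}
\end{equation}
In particular, $\|d_F\|_X\leq C\eps\|F\|_X$.
\end{proposition}

\begin{proof}
The spectral theorem and \eqref{eq:half} give
\begin{equation}
 |\lambda|\|z_F\|+(1+|\lambda|)^{1/2}\|Dz_F\|+\|Lz_F\|\leq C\|F\|_X,\qquad
 [z_F]\leq C\eps^{1/2}(1+|\lambda|)^{-1/4}\|F\|_X .
 \label{eq:spectral}
\end{equation}
Write $a_\eps^\lambda=a_\eps+\lambda(\cdot,\cdot)_b$ and
$a_0^\lambda=a_0+\lambda\bb(\cdot,\cdot)$. Lemma~\ref{lem:defect}, with
$\varphi=\lambda z_F$, yields
\[
 |a_\eps^\lambda(d_F,v)|\leq C(\eps\|F\|_X+[z_F])\|v\|_V\qquad\forall\,v\in V .
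\]
Taking for $v$ the complex conjugate of $d_F$ gives
$\|d_F\|_V\leq C(\eps\|F\|_X+[z_F])$.

Now let $G\in X$. By symmetry,
$\langle G,d_F\rangle=a_\eps^\lambda(d_F,w_G)$. Also,
\[
 a_\eps^\lambda(w_F,\cR z_G)=\langle F,\cR z_G\rangle=a_0^\lambda(z_F,z_G).
\]
Since $w_G=d_G+\cR z_G$, we obtain the identity
\[
 \langle G,d_F\rangle=a_\eps^\lambda(d_F,d_G)
 +\bigl\{a_0^\lambda(z_F,z_G)-a_\eps^\lambda(\cR z_F,\cR z_G)\bigr\}.
\]
The first term is at most $C(\eps\|F\|_X+[z_F])(\eps\|G\|_X+[z_G])$. By
\eqref{eq:R5} and \eqref{eq:R3}, the second is at most
$C[z_F][z_G]+C\eps|\lambda|\|z_G\|\|Dz_F\|$. Apply \eqref{eq:spectral} to $G$
and take the supremum over $\|G\|_X\leq1$. This proves \eqref{eq:resolvent}.
The last assertion follows from \eqref{eq:spectral} for $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $b\equiv1$, $\lambda=0$ and $F=(f,0)$, so that $w_F=w_\eps$. By
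\eqref{eq:R1},
\[
 \|\cR^*F-\chi_{\Omeps}f\|_{H^{-1}(\Om)}\leq C\eps\|f\|,\qquad
 \|\cR z_F-z_F\|_X\leq C\eps\|f\| .
\]
The first bound gives $\|z_F-w_0\|\leq C\eps\|f\|$. Now apply
Proposition~\ref{prop:resolvent}.
\end{proof}

\subsection{The evolution problem}

\begin{theorem}\label{thm:linear}
Let $w$ solve \eqref{eq:lin} with $F\in L^2(0,T;X)$ and $g\in H$. Let $z$ solve
$\bb z'+Lz=\cR^*F$, and put $d=w-\cR z$.
\begin{enumerate}
\item[(i)] If $\bb z(0)=\cR^*Bg$, then
\[
 \|d\|_{L^2(0,T;X)}+\sup_tt^{1/2}\|d(t)\|_b
 +\eps^{1/2}\|t^{1/2}d\|_{L^2(0,T;V)}
 \leq C\eps\bigl(\|F\|_{L^2(0,T;X)}+\|g\|_b\bigr).
\]
\item[(ii)] If $g\in H^1_0(\Om)$ and $z(0)=g$, then
\[
 \|d\|_{L^2(0,T;X)}+\sup_t\|d(t)\|_b+\eps^{1/2}\|d\|_{L^2(0,T;V)}
 \leq C\eps\bigl(\|F\|_{L^2(0,T;X)}+\|Dg\|\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By linearity, the source and the initial datum may be treated separately.
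Extend $F$ by zero and solve both problems on $(0,\infty)$. In Steps~1 and~2, a
hat denotes $\int_0^\infty e^{-\mathrm i\tau t}(\cdot)\dd t$. In case (i), for
a.e. $\tau$, the pair $(\widehat w(\tau),\widehat z(\tau))$ is the pair of
Proposition~\ref{prop:resolvent} for $\lambda=\mathrm i\tau$ and the right-hand
side $\widehat F(\tau)+Bg$.

\emph{Step 1: $g=0$, estimate in $L^2$.}
Proposition~\ref{prop:resolvent} and Plancherel's theorem give
$\|d\|_{L^2(0,\infty;X)}\leq C\eps\|F\|_{L^2(0,T;X)}$.

\emph{Step 2: $F=0$, estimate in $L^2$ in case \textup{(i)}.}
We claim that
\begin{equation}
 \|d\|_{L^2(0,\infty;X)}\leq C\eps\|g\|_b .
 \label{eq:free}
\end{equation}
The energy estimates give
\begin{equation}
 \int_\R\bigl(\|\widehat w\|_V^2+\|D\widehat z\|^2\bigr)\dd\tau\leq C\|g\|_b^2 .
 \label{eq:planch}
\end{equation}
Test the equation for $\widehat w$ with its conjugate and take imaginary parts.
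This gives $|\tau|\|\widehat w\|_b\leq\|g\|_b$. Similarly,
$|\tau|\|\widehat z\|\leq C\|g\|_b$. By \eqref{eq:detect},
\[
 \|\widehat d\|_X\leq C\bigl(|\tau|^{-1}\|g\|_b+\eps\|\widehat w\|_V\bigr).
\]
Hence the integral of $\|\widehat d\|_X^2$ over $|\tau|>\eps^{-2}$ is at most
$C\eps^2\|g\|_b^2$.

For $|\tau|\leq\eps^{-2}$, estimate \eqref{eq:resolvent} gives
\[
 \|\widehat d\|_X^2\leq C\bigl(\eps^3|\tau|^{-1/2}\|g\|_b^2
 +\eps|\tau|^{-1/2}[\widehat z]^2+\eps^2\|D\widehat z\|^2\bigr).
\]
The first and third terms contribute at most $C\eps^2\|g\|_b^2$ to the integral
over this range, the third by \eqref{eq:planch}. For the second term, write
$\cR^*Bg=\sum_{j\in\Z}\varphi_j$, where $\varphi_j$ is the spectral component
for $L$ in $[2^j,2^{j+1})$. Apply \eqref{eq:half} to each
$(\mathrm i\tau\bb+L)^{-1}\varphi_j$ and use the triangle inequality. For
$2^k\leq|\tau|<2^{k+1}$ we obtain
\[
 |\tau|^{1/4}[\widehat z(\tau)]
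 \leq C\eps^{1/2}\sum_j\frac{2^{k/4}2^{3j/4}}{2^k+2^j}\|\varphi_j\|
 \leq C\eps^{1/2}\sum_j2^{-|j-k|/4}\|\varphi_j\| .
\]
Young's convolution inequality on $\Z$ now gives
\[
 \int_\R|\tau|^{-1/2}[\widehat z]^2\dd\tau
 \leq C\eps\sum_k\Bigl(\sum_j2^{-|j-k|/4}\|\varphi_j\|\Bigr)^2
 \leq C\eps\sum_j\|\varphi_j\|^2\leq C\eps\|g\|_b^2 .
\]
This proves \eqref{eq:free}.

\emph{Step 3: $g=0$, estimate at a fixed time.}
For $\psi\in H$, let $w^\psi,z^\psi,d^\psi$ be the functions of Step~2 with
initial datum $\psi$. Apply the polarized energy identity to $w(r)$ and
$w^\psi(t-r)$, and to $z(r)$ and $z^\psi(t-r)$. By symmetry of the forms,
\[
 (w(t),\psi)_b=\int_0^t\langle F(r),w^\psi(t-r)\rangle\dd r,\qquad
 (\cR z(t),\psi)_b=\bb(z(t),z^\psi(0))
 =\int_0^t\langle F(r),\cR z^\psi(t-r)\rangle\dd r .
\]
Subtracting and applying \eqref{eq:free} to $d^\psi$, we find
\begin{equation}
 \|d(t)\|_b\leq C\eps\|F\|_{L^2(0,t;X)} .
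 \label{eq:sup}
\end{equation}

\emph{Step 4: $F=0$, estimate at a fixed time in case \textup{(i)}.}
The function $tw$ solves \eqref{eq:lin} with source $Bw$ and zero initial
datum. Let $z_1$ solve $\bb z_1'+Lz_1=\cR^*Bw$ with $z_1(0)=0$. Since
$\|w(r)\|_b\leq\|g\|_b$, estimate \eqref{eq:sup} gives
\[
 \|tw(t)-\cR z_1(t)\|_b\leq C\eps t^{1/2}\|g\|_b .
\]
The function $z_1-tz$ vanishes initially and has the source
\[
 \cR^*Bw-\bb z=\cR^*Bd+(\cR^*B\cR-\bb)z .
\]
By \eqref{eq:free}, \eqref{eq:R3} and \eqref{eq:reg0}, the $L^2(Q)$ norm of
this source is at most $C\eps\|g\|_b$. Duhamel's formula gives
$\|z_1(t)-tz(t)\|\leq C\eps t^{1/2}\|g\|_b$. Hence
$t\|d(t)\|_b\leq C\eps t^{1/2}\|g\|_b$.

\emph{Step 5: $F=0$, estimate at a fixed time in case \textup{(ii)}.}
We extend the problem backwards in time. For $t\geq-1$ put
\[
 \zeta(t)=\min\{1,1+t\}\,e^{-|t|L/\bb}g,\qquad \varphi=\bb\zeta'+L\zeta .
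\]
Then $\zeta(-1)=0$, while $\zeta=z$ and $\varphi=0$ for $t>0$. By
\eqref{eq:reg1}, $\|\varphi\|_{L^2(-1,0;L^2(\Om))}\leq C\|Dg\|$. Let $w_2$ and
$z_2$ be the microscopic and homogenized solutions that start from zero at
$t=-1$, with the sources $F_2=\bb^{-1}B\cR\varphi$ and $\cR^*F_2$. By
\eqref{eq:R3},
\[
 \|\cR^*F_2-\varphi\|_{L^2(-1,0;H^{-1}(\Om))}\leq C\eps\|Dg\| .
\]
The energy estimate then gives $\sup_t\|z_2-\zeta\|\leq C\eps\|Dg\|$. Together
with \eqref{eq:sup}, this yields
\[
 \|w_2(t)-\cR\zeta(t)\|_b\leq C\eps\|Dg\|\qquad\forall\,t\geq-1 .
\]
At $t=0$, \eqref{eq:R1} shows that $\|w_2(0)-g\|_b\leq C\eps\|Dg\|$. For $t>0$
the difference $w_2-w$ solves the homogeneous equation, so its $H$ norm does
not increase. Hence $\sup_t\|d(t)\|_b\leq C\eps\|Dg\|$.

\emph{Step 6: the gradient.}
We return to general $F$ and $g$. Lemma~\ref{lem:defect}, with $\varphi=z'$,
shows that $(Bd)'+\mathcal Ad=R$ for a.e. $t>0$, where by \eqref{eq:half}
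\[
 \|R\|_{V'}^2\leq C\bigl(\eps^2\|F\|_X^2+\eps^2\|z'\|^2+\eps\|Dz\|\|Lz\|\bigr).
\]
In case (i), test with $td$ on $(t_0,T)$ and let $t_0\downarrow0$. This gives
\[
 \int_0^Tt\|d\|_V^2\dd t\leq\int_0^T\bigl(\|d\|_b^2+t\|R\|_{V'}^2\bigr)\dd t .
\]
Steps~1 and~2 and \eqref{eq:reg0} give the required bound. In case (ii), use
\eqref{eq:energy}, \eqref{eq:reg1} and $\|d(0)\|_b\leq C\eps\|Dg\|$. The
$L^2(0,T;X)$ bound in (ii) then follows from \eqref{eq:detect} and Steps~3
and~5.
\end{proof}

\section{The nonlinear error, energy convergence and sharpness}
\label{sec:nonlinear}

We return to real-valued functions. The next lemma averages the reaction and
the data.

\begin{lemma}\label{lem:average}
For $z,v\in H^1_0(\Om)$,
\begin{equation}
 \Bigl|\eps\int_{S_\eps}h(x/\eps,z)v\dd\sigma-\int_\Om\hh(z)v\dd x\Bigr|
 \leq C\eps\|Dz\|\|Dv\| .
 \label{eq:reaction}
\end{equation}
For periodic $a\in L^\infty(Y)$ and $\varphi\in L^2(\Om)$,
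\begin{equation}
 \Bigl\|\Bigl(\chi_{\Omeps}a^\eps-\int_{\Ystar}a\Bigr)\varphi\Bigr\|_{H^{-1}(\Om)}
 \leq C\|a\|_{L^\infty}\bigl(\eps\|\varphi\|
 +\|\varphi-\widetilde\varphi\|_{L^2(\Om\setminus\Sigma_\eps)}\bigr).
 \label{eq:data}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:layer}, $\|v\|_{L^2(\Sigma_\eps)}\leq C\eps\|Dv\|$. So the strip
$\Sigma_\eps$ contributes an admissible error to \eqref{eq:reaction}. On the
cells with $k\in I_\eps$, replace $z,v$ by $\widetilde z,\widetilde v$ in both
integrals. The error is admissible by \eqref{eq:classical} and $(H_4)$. After
this replacement the two integrals agree on each such cell.

For \eqref{eq:data}, test with $v\in H^1_0(\Om)$. Treat the strip in the same
way, and replace $\varphi,v$ by $\widetilde\varphi,\widetilde v$ on the other
cells. The remaining integral vanishes on each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
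Existence and uniqueness are given by Theorem~\ref{thm:micro}.

\emph{Proof of \textup{(a)} and \textup{(b)}.}
Apply Theorem~\ref{thm:linear} to $w=u_\eps$, with $g=\uin$ and with $F=F_\eps$
from \eqref{eq:Feps}. For (a) use case (i) and put $M=M_0$. For (b) use case
(ii) and put $M=M_1$. Let $z$ and $d=u_\eps-\cR z$ be as in that theorem. By
Theorem~\ref{thm:micro} and \eqref{eq:reg0},
\[
 \|F_\eps\|_{L^2(0,T;X)}+\|Dz\|_{L^2(Q)}\leq CM .
\]
Theorem~\ref{thm:linear} and \eqref{eq:R1} therefore give
\begin{equation}
 \|u_\eps-z\|_{L^2(0,T;X)}\leq C\eps M .
 \label{eq:uz}
\end{equation}
For $v\in H^1_0(\Om)$ we have
\[
 (\cR^*F_\eps,v)=\int_{\Omeps}fv-\eps\int_{S_\eps}h(x/\eps,u_\eps)v
 +\langle F_\eps,\cR v-v\rangle .
\]
Bound the last term by \eqref{eq:R1}. In the surface integral, replace $u_\eps$
by $z$ using \eqref{eq:uz}, and then apply \eqref{eq:reaction}. It follows that
$p=z-u_0$ satisfies
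\begin{equation}
 \bb p'+Lp=\hh(u_0)-\hh(z)+R_1,\qquad
 \|R_1\|_{L^2(0,T;H^{-1}(\Om))}\leq C\Lambda,\qquad
 \Lambda:=\eps M+\Theta_\eps .
 \label{eq:p}
\end{equation}
In case (a), \eqref{eq:R1} gives
$\|\cR^*B\uin-\chi_{\Omeps}b^\eps\uin\|_{H^{-1}(\Om)}\leq C\eps M$. Hence
$\|p(0)\|_{H^{-1}(\Om)}\leq C\Lambda$. In case (b), $p(0)=0$.

Test \eqref{eq:p} with $L^{-1}p$ and write $\|p\|_{-1}^2=(L^{-1}p,p)$. Since
$\hh$ is Lipschitz,
\[
 \frac{\bb}{2}\frac{d}{dt}\|p\|_{-1}^2+\|p\|^2
 \leq C\bigl(\|p\|+\|R_1\|_{H^{-1}(\Om)}\bigr)\|p\|_{-1}.
\]
Young's and Gronwall's inequalities give $\|p\|_{L^2(Q)}\leq C\Lambda$. Testing
\eqref{eq:p} with $tp$ in case (a), and with $p$ in case (b), then gives
\begin{equation}
 \|p\|_{L^2(Q)}+\sup_t\varrho(t)\|p(t)\|+\|\varrho Dp\|_{L^2(Q)}\leq C\Lambda,
 \label{eq:pbound}
\end{equation}
where $\varrho(t)=t^{1/2}$ in case (a) and $\varrho=1$ in case (b).

By \eqref{eq:classical}, \eqref{eq:pbound} and $\|Dp\|_{L^2(Q)}\leq CM$, we
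have $\|p\|_{L^2(0,T;X)}\leq C\Lambda$. With \eqref{eq:uz}, this proves
\begin{equation}
 \|u_\eps-u_0\|_{L^2(0,T;X)}\leq C\Lambda .
 \label{eq:L2}
\end{equation}
Next, \eqref{eq:R1} and \eqref{eq:R2} give
\[
 \|u_\eps-u_0\|_b\leq\|d\|_b+C\eps\|Dz\|+C\|p\|,\qquad
 \|\mathscr G_\eps\|_{L^2(\Om)}\leq\|d\|_V+C\|Dp\|+C[u_0].
\]
Multiply both inequalities by $\varrho$. Then use Theorem~\ref{thm:linear},
\eqref{eq:pbound}, \eqref{eq:half}, and \eqref{eq:reg0} or \eqref{eq:reg1}.
This proves the bounds for the states and the gradients in (a) and (b).

It remains to bound $\mathscr E_\eps$ in case (b). By
Theorem~\ref{thm:linear}(ii), \eqref{eq:R3} and \eqref{eq:reg1},
\[
 \bigl|\|u_\eps(t)\|_b^2-\bb\|z(t)\|^2\bigr|\leq C\eps M_1^2
 \qquad\forall\,t\in[0,T].
\]
Subtracting the energy identities for $u_\eps$ and $z$ gives
\[
 \int_0^t\bigl(a_\eps(u_\eps,u_\eps)-a_0(z,z)\bigr)\dd r
 =\int_0^t\langle F_\eps,d\rangle\dd r
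 -\frac12\Bigl(\|u_\eps(r)\|_b^2-\bb\|z(r)\|^2\Bigr)\Big|_{r=0}^{r=t}.
\]
The right-hand side is bounded by $C\eps M_1^2$. By \eqref{eq:pbound},
replacing $z$ by $u_0$ in these two comparisons costs at most $CM_1\Lambda$.
For the surface dissipation, use \eqref{eq:L2} to replace $u_\eps$ by $u_0$,
and then apply \eqref{eq:reaction} with $z=v=u_0$.

\emph{Proof of \textup{(c)}.}
The norm $\|\varphi-\widetilde\varphi\|_{L^2(\Om\setminus\Sigma_\eps)}$ is at
most $\|\varphi\|$ and tends to zero for every $\varphi\in L^2(\Om)$. For
$\varphi\in H^1(\Om)$ it is at most $C\eps\|D\varphi\|_{L^2(\Om)}$. Thus
\eqref{eq:data} and dominated convergence prove both statements about
$\Theta_\eps$.

Now replace $\uin\in L^2(\Om)$ by $v\in H^1_0(\Om)$ with $\|\uin-v\|\leq1$.
Use Theorem~\ref{thm:micro}, the Lipschitz dependence of $u_0$ on the data, and
the bound $\|\mathscr C^\eps DKu\|\leq C\|Du\|$. They show that each left-hand
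side in (b) changes by at most $C(1+M_0)\|\uin-v\|$, uniformly in $\eps$. Let
$\eps\to0$, and then let $v\to\uin$.

\emph{Proof of \textup{(d)}.}
Let $\Pi$ be the orthogonal projection in $L^2(\Omeps)$ that subtracts the mean
on each $Y_k^*$ for which $Y_k$ is not an outer cell, and is zero elsewhere. On
these cells $\eta=1$, so
\[
 u_\eps-u_0=\eps\pi^\eps\cdot DKu_0+(u_\eps-\cR u_0)+(Ku_0-u_0).
\]
By \eqref{eq:osc}, \eqref{eq:R2} and \eqref{eq:semi}, the projections of the
last two terms have norm at most
$C\eps(\|\mathscr G_\eps\|_{L^2(\Om)}+[u_0])$. Since $\pi$ has mean zero on
$\Ystar$, the mean of $\pi^\eps\cdot DKu_0$ over $Y_k^*$ is at most
$C\eps\sup_{Y_k}|D^2Ku_0|$. The outer cells contribute at most
$C\nn{DKu_0}_E$ to the norm of $\pi^\eps\cdot DKu_0$. Using \eqref{eq:semi} and
\eqref{eq:exact}, we obtain for a.e. $t$
\[
 \eps^{-1}\|u_\eps-u_0\|_{L^2(\Omeps)}
 \geq\Bigl(\int_{\R^N}\int_{\Ystar}|\pi(y)\cdot DKu_0|^2\dd y\dd x\Bigr)^{1/2}
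 -C\bigl(\|\mathscr G_\eps\|_{L^2(\Om)}+[u_0]\bigr).
\]
By (c), $\mathscr G_\eps\to0$ in $L^2(Q)$. By Lemma~\ref{lem:savare} and
dominated convergence, $[u_0]\to0$ in $L^2(0,T)$. Also, $DKu_0\to Du_0$ in
$L^2(\R^N\times(0,T))$. The lower bound follows.

If $\pi\neq0$, the quadratic form $\xi\mapsto\int_{\Ystar}|\pi\cdot\xi|^2$
dominates $c|n\cdot\xi|^2$ for some unit vector $n$ and some $c>0$. A nonzero
function in $H^1_0(\Om)$ cannot have $n\cdot Du\equiv0$. So the lower bound is
positive when $u_0\neq0$.

Finally, let $A$ be diagonal and suppose that $\pi^1=0$. Then $\Div q^1=0$
says that $\chi_{\Ystar}A_{11}$ does not depend on $y_1$. This function
vanishes in $\mathcal O$ and is positive a.e. in $\Ystar$. That is impossible
when $\varnothing\neq\mathcal O\Subset Y$.
\end{proof}

\begin{remark}\label{rem:data}
If $\mathcal O\neq\varnothing$, no bound of the form $o(1)M_0$ can hold for
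$\|u_\eps-u_0\|_{L^2(Q_\eps)}$. For $\uin=0$ and $f=\chi_{\mathcal O_\eps}$ we
have $u_\eps=0$, while $u_0$ converges to the nonzero solution with source
$\theta(1-\theta)$. On the other hand, one may replace $\theta f$ and $\uin$ in
\eqref{eq:hom} by $\chi_{\Omeps}f$ and $\bb^{-1}\chi_{\Omeps}b^\eps\uin$. The
proof above then gives Theorem~\ref{thm:A}(a) with $\Theta_\eps$ deleted.
\end{remark}

\begin{remark}\label{rem:extension}
Under the hypotheses of \cite{DKT}, let $P_\eps$ be the cellwise extension
constructed in \cite[Lemma~2.2]{DKT}. Its gradient bound and the
Sobolev--Poincar\'e inequality give
\[
 \|P_\eps w-w_k\|_{L^2(Y_k)}\leq C\eps\|(A^\eps)^{1/2}Dw\|_{L^2(Y_k^*)}
 \qquad\forall\,k\in I_\eps .
\]
Similarly, $u_0$ differs from its mean over $Y_k^*$ by at most
$C\eps\|Du_0\|_{L^2(Y_k)}$ in $L^2(Y_k)$. Comparing the two means and using
Theorem~\ref{thm:A}(a), we get
\[
 \|P_\eps u_\eps-u_0\|_{L^2(Q)}\leq C(\eps M_0+\Theta_\eps).
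\]
\end{remark}

\end{document}
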